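\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{Example}[thm]{Example}
\newenvironment{exmp}{\begin{Example}\rm}{\end{Example}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Sampling the Fibers of Binary Graph Models\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Markov bases were introduced in order to draw a random contingency table
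with prescribed marginals. We solve this sampling problem in polynomial
time for the binary graph model of an arbitrary graph on $n$ vertices. We
assume that the sample size is at least a fixed polynomial in $n$, and
that the marginals are close to those of a distribution in the model which
has bounded width and can be simulated. Nearly all of the $2^n$ cells of
the table may be empty. The result extends to all hierarchical models with
interactions of bounded order. We show that the ability to simulate the
model is necessary, and that the problem is NP-hard for samples of size
about $n$. Finally, we prove that the fibers in question are connected by
moves of polynomial degree, whatever the Markov width of the graph.
\end{abstract}

\section{Introduction and Definitions}

An exact test of goodness of fit compares a contingency table with random
tables that have the same marginals. Diaconis and Sturmfels \cite{DS}
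proposed to generate these tables by a random walk whose steps come from a
Markov basis. With large sparse data sets in mind, Develin and Sullivant
\cite{DevS} asked how complicated the steps must be when there are $n$
binary variables and the marginals are indexed by the edges of a graph.
They called the largest degree needed the Markov width of the graph.
Kr\'al', Norine and Pangr\'ac \cite{KNP} proved that the Markov width is
at most four exactly when the graph has no $K_4$ minor, and that it is at
least $n^{2-o(1)}$ for $K_n$. When more levels are allowed, three
variables already give arbitrarily complicated Markov bases \cite{DO}.
Even when a basis is known, the walk may mix slowly \cite{W}. A recent
survey is \cite{ADP}.

In this paper we return to the question behind the invariant: can the
conditional distribution be sampled efficiently as the number of variables
grows? It can for decomposable models, and for two-way tables even the
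uniform distribution can now be sampled in polynomial time \cite{OAI}. For
general models there is sequential importance sampling \cite{CDS}, and
there is Mano's direct algorithm, which is exact but expensive and has a
faster biased variant \cite{Mano}. Barber and Janson \cite{BJ} avoid the
problem by conditioning on a noisy statistic. In the special case of
uniform marginals, local limit theorems count the tables of polynomial
sample size \cite{dLL, KLP}, and individual tables can be constructed
\cite{HS}. We know of no earlier polynomial time sampler even for $K_n$
with uniform marginals.

We now fix notation. There are $n$ variables, and the $i$th has levels
$0,\ldots,r_i-1$, where $r_i\ge2$. The set of joint states is $\Omega$,
and we call its elements {\bf rows}. For $F\subseteq[n]$, the set of
states of the variables in $F$ is $\Omega_F$. Let $\Delta$ be a simplicial
complex on $[n]$ which contains every vertex and whose faces have at most
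$d$ elements. A {\bf feature} is a nonzero $\alpha\in\Omega$ whose support
is a face of $\Delta$. Put $T_\alpha(x)=1$ if $x$ agrees with $\alpha$ on
$\supp\alpha$, and $T_\alpha(x)=0$ otherwise. If there are $m$ features,
this defines $T:\Omega\to\{0,1\}^m$. Note that $n\le m$, that
$|\Omega|\le2^m$, and that $|\Omega_F|\le m+1$ for every face $F$. The
{\bf hierarchical model} of $\Delta$ consists of the distributions
$$
p_\theta(x)=\exp\big(\theta\cdot T(x)-\psi(\theta)\big),
\qquad \theta\in\RR^m .
$$
The gradient of $\psi$ is the mean $\mu(\theta)$ of $T$, and its Hessian
is the covariance matrix $\Sigma(\theta)$.

As in \cite{DevS}, we record a sample of size $N$ as a {\bf tableau}
$X=(x_1,\ldots,x_N)\in\Omega^N$. The number $N$ and the vector
$T(X)=\sum_iT(x_i)$ carry the same information as the $\Delta$-marginals
of the corresponding table of counts.

\begin{defn}
The {\bf fiber} of $b\in\ZZ^m$ is $\cF(N,b)=\{X\in\Omega^N : T(X)=b\}$.
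To {\bf sample the fiber with error $\eps$} is to produce an output whose
law is within total variation distance $\eps$ of the uniform distribution
on $\cF(N,b)$.
\end{defn}

For every $\theta$, this uniform distribution is the law of $N$
independent draws from $p_\theta$ given $T(X)=b$. Forgetting the order of
the rows turns it into the hypergeometric distribution on tables, which is
the one used in exact tests.

We need one condition on the distribution. It says that, in a noticeable
fraction of rows, the variables on a face are not frozen by the others.

\begin{defn}
A distribution $p$ on $\Omega$ is {\bf $\beta$-flexible} if for every face
$F\in\Delta$
$$
\beta_F:=\sum_{z\in\Omega_{[n]\setminus F}}\ \min_{a\in\Omega_F}p(z,a)\ \ge\ \beta .
$$
\end{defn}

Here is our main result. Throughout, $|\cdot|$ is the Euclidean norm and
logarithms are natural.

\begin{thm}\label{thm:main}
For each $d$ there is a constant $C$ with the following property. Let
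$\theta\in\QQ^m$ be such that $p_\theta$ is $\beta$-flexible, and let $N$
and $b\in\ZZ^m$ satisfy
$$
N\ge(2m/\beta)^{C}\qquad\mbox{and}\qquad
|b/N-\mu(\theta)|\le(2m/\beta)^{-C}.
$$
Then $\cF(N,b)$ is nonempty. Given these data and a source of independent
draws from $p_\theta$, one can sample $\cF(N,b)$ with any error $\eps>0$
in time polynomial in $N$, $1/\eps$ and the bit size of $\theta$.
\end{thm}

The bound on $N$ does not depend on $\eps$. Since the algorithm makes
polynomially many draws, the source can be replaced by any approximate
sampler for $p_\theta$ whose running time is polynomial in the reciprocal
of its error.

The {\bf binary graph model} of a graph $G$ is the case where all $r_i=2$
and $\Delta$ consists of the vertices and edges of $G$. Then $m=n+|E(G)|$,
and an invertible linear change of parameters gives the Ising form
$$
p_\theta(x)\ \propto\ \exp\Big(\sum_ih_i(2x_i-1)
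+\sum_{ij\in E(G)}J_{ij}(2x_i-1)(2x_j-1)\Big).
$$
The {\bf width} of $\theta$ is $\max_i\big(|h_i|+\sum_j|J_{ij}|\big)$. In
the following cases the algorithm needs neither $\theta$ nor a source of
draws.

\begin{cor}\label{cor:graphs}
Let $G$ be a graph on $n$ vertices, let $w\ge1$ be an integer, and let
$\Theta$ be one of the following sets of parameters of width at most $w$:
\begin{enumerate}
\item[(a)] all of them, if the tree width of $G$ is at most a fixed constant;
\item[(b)] those with $\sum_j|J_{ij}|\le0.99$ for every $i$;
\item[(c)] those with all $J_{ij}\ge0$ and all $h_i\ge0$.
\end{enumerate}
There is an absolute constant $C$ such that, if $N\ge(2ne^w)^C$ and $b/N$
is within $(2ne^w)^{-C}$ of $\mu(\theta)$ for some $\theta\in\Theta$, then
$\cF(N,b)$ can be sampled with error $\eps$ in time polynomial in
$N/\eps$, given only $G$, $w$, $N$ and $b$.
\end{cor}

\begin{exmp}
Suppose the data are $N\ge(2ne^w)^{3C}$ draws from some $p_\theta$ with
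$\theta\in\Theta$. For instance, $p_\theta$ could be a ferromagnet on a
grid at any fixed temperature. By Hoeffding's inequality, the condition on
$b$ fails with probability at most $2m\exp(-2N^{1/3}/m)$. So the exact
test can be carried out in polynomial time, even when only polynomially
many of the $2^n$ cells are occupied.
\end{exmp}

The exponents in our proof are very large, and we do not claim that the
algorithm is practical. It is also not a Markov chain. It generates the
rows one at a time, as in \cite{Mano}, steering them toward the marginals.
Steering alone leaves a small error, and the main difficulty is to remove
this error exactly without biasing the output. For this we prepare in
advance a set of rows which can absorb any small error, and we hide them
at random positions among the others. The remaining bias is small, and it
can be computed accurately enough to be removed by rejection. The idea of
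an absorber comes from extremal combinatorics \cite{RRS}. The idea of
planting a useful structure in a nearly random matrix goes back to Ajtai's
lattice trapdoors \cite{Aj}.

Section 2 develops the consequences of flexibility and builds the
absorber. Section 3 contains the algorithm and the proof of
Theorem~\ref{thm:main}. In Section 4 we deduce
Corollary~\ref{cor:graphs}, and we show that neither the source of draws
nor a lower bound on $N$ can be dispensed with. In Section 5 we return to
Markov bases and bound the degree of the moves needed for these fibers.

\section{Flexible Distributions and Switches}

In this section we collect the two ingredients which depend on the
structure of the model. All statistical estimates in the paper are
empirical averages of bounded quantities. Their failure probabilities can
be made as small as we wish at logarithmic cost, and we account for them
at the end of Section 3.

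\subsection{Covariance and Fitting}

\begin{lem}\label{lem:cov}
If $p_\theta$ is $\beta$-flexible, then
$\lambda I\preceq\Sigma(\theta)\preceq(m/4)I$, where
$\lambda=\beta(2m)^{-3d}$.
\end{lem}

\begin{proof}
The upper bound holds because the trace is at most $m/4$. For the lower
bound, let $v$ be a unit vector and put $f=v\cdot T$. Choose a feature
$\alpha$ maximizing $(2m)^{|\supp\alpha|}|v_\alpha|$, and let
$F=\supp\alpha$. Then $|v_\alpha|\ge(2m)^{1-d}m^{-1/2}$, and
$|v_\xi|\le|v_\alpha|/(2m)$ for every feature $\xi$ with larger support.

Fix $z\in\Omega_{[n]\setminus F}$. For $S\subseteq F$, let $x^S$ be the
row equal to $\alpha$ on $S$, to $0$ on $F\setminus S$, and to $z$
elsewhere. The sum $\sum_S(-1)^{|F\setminus S|}T_\xi(x^S)$ vanishes unless
$\xi$ agrees with $\alpha$ on $F$. It is always $0$ or $1$, and it is $1$
for $\xi=\alpha$. Hence
$|\sum_S(-1)^{|F\setminus S|}f(x^S)|\ge|v_\alpha|/2$. By the
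Cauchy--Schwarz inequality,
$\sum_S(f(x^S)-\EE f)^2\ge2^{-d-2}v_\alpha^2$. Multiplying by
$\min_ap_\theta(z,a)$ and summing over $z$ shows that the variance of $f$
is at least $\beta2^{-d-2}v_\alpha^2\ge\lambda$.
\end{proof}

The next lemma is the usual projected gradient method; compare
\cite{Dom}.

\begin{lem}\label{lem:fit}
Let $\Theta\subset\RR^m$ be a convex polytope onto which we can project in
polynomial time. Suppose that $p_\theta$ is $\beta$-flexible and can be
sampled for every $\theta\in\Theta$. Suppose also that
$|\mu(\theta^*)-\tau|\le\eta$ for some $\theta^*\in\Theta$. Then, given
$\tau$ and $\eta'>0$, we can find $\theta\in\Theta$ with
$$|\mu(\theta)-\tau|\le2m\eta/\lambda+\eta'$$
in time polynomial in $m/\beta$, $1/\eta'$ and the diameter of $\Theta$.
\end{lem}

\begin{proof}
Repeatedly replace $\theta$ by the projection $\theta'$ of
$\theta-(\tilde\mu-\tau)/m$ onto $\Theta$, where $\tilde\mu$ estimates
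$\mu(\theta)$ to within $\eta''$ (rounding errors included). We have
$\mu(\theta)-\mu(\theta^*)=H(\theta-\theta^*)$, where $H$ is an average of
covariance matrices along a segment in $\Theta$. Thus
$\lambda I\preceq H\preceq mI$. Projection does not increase distances, so
$$
|\theta'-\theta^*|\le(1-\lambda/m)|\theta-\theta^*|+(\eta+\eta'')/m .
$$
After polynomially many steps
$|\theta-\theta^*|\le(\eta+2\eta'')/\lambda$, and so
$|\mu(\theta)-\tau|\le\eta+m(\eta+2\eta'')/\lambda$. Take
$\eta''=\lambda\eta'/(2m)$.
\end{proof}

\begin{lem}\label{lem:center}
Under the hypotheses of Theorem~\ref{thm:main}, with $C$ large, we can
find in polynomial time a rational $\theta'$ such that
$|b-N\mu(\theta')|\le1$, and such that $p_{\theta'}$ is
$(\beta/8)$-flexible and can be sampled using draws from $p_\theta$.
\end{lem}

\begin{proof}
Let $\Theta$ be the cube $\|\theta'-\theta\|_\infty\le1/m$. On this cube
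$|(\theta'-\theta)\cdot T|\le1$, so
$e^{-2}\le p_{\theta'}/p_\theta\le e^2$. Hence $p_{\theta'}$ is
$(\beta/8)$-flexible and can be sampled by rejection. By
Lemma~\ref{lem:cov}, the Hessian of
$f(\theta')=\psi(\theta')-\theta'\cdot b/N$ is at least $(\lambda/8)I$ on
$\Theta$. Its gradient at $\theta$ has norm less than $\lambda/(16m)$, so
$f>f(\theta)$ on the sphere of radius $1/m$ about $\theta$. Therefore $f$
has a critical point $\theta^*\in\Theta$, at which $\mu(\theta^*)=b/N$.
Now apply Lemma~\ref{lem:fit} with $\eta=0$ and $\eta'=1/N$.
\end{proof}

\subsection{Switches}

A {\bf blank row of type $F$} is an element of $\Omega_{[n]\setminus F}$.
To {\bf complete} it is to fill in the entries indexed by $F$. For a
subcomplex $\Lambda$ of $\Delta$, let $T_\Lambda$ be the part of $T$
indexed by the features supported on faces of $\Lambda$.

\begin{defn}
A {\bf bank} for $\Lambda$ is a list $F_1,\ldots,F_u$ of faces of
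$\Lambda$ together with a rule. Given any blank rows $z=(z_1,\ldots,z_u)$
of these types and any vector $s$ with entries in $\{-1,0,1\}$, the rule
returns a completion $Y(z,s)$ of $z$ such that
$$T_\Lambda(Y(z,s))=T_\Lambda(Y(z,0))+s.$$
\end{defn}

It is essential that the rule works for arbitrary blank rows. This is what
will allow a bank to pass for random data.

\begin{exmp}
For the graph $K_4$, consider the two tableaux
$$
\left[\begin{array}{cccc}
1&1&1&0\\ 1&0&0&1\\ 0&0&1&1\\ 0&0&0&0
\end{array}\right]
\qquad\mbox{and}\qquad
\left[\begin{array}{cccc}
0&1&1&0\\ 0&0&0&1\\ 1&0&1&1\\ 1&0&0&0
\end{array}\right].
$$
They differ only in the first column. Give the top two rows the sign $+$
and the bottom two the sign $-$. The signed sums of the last three columns
are $1,0,0$. It follows that the two values of $T$ differ by one in the
coordinate $x_1x_2$ and agree in all others. The next proof arranges such
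signed sums recursively.
\end{exmp}

\begin{lem}\label{lem:bank}
For each $d$ there is a constant $c$ such that $\Delta$ has a bank with at
most $(2m)^c$ rows, whose list and rule can be computed in time polynomial
in $m$.
\end{lem}

\begin{proof}
Define $u_0=0$ and
$u_e=2m\big(2m(u_{e-1}+1)^2u_{e-1}+1\big)$. By induction on $e$, we
construct a bank with at most $u_e$ rows for every subcomplex $\Lambda$
whose faces have at most $e$ elements. For $e=0$ there are no features,
and the empty list will do.

Let $e\ge1$. A {\bf switch} for a feature $\alpha$ of $\Lambda$ is a list
of types with a rule which completes any blank rows of these types in two
ways, called off and on. The two values of $T_\Lambda$ must differ by the
unit vector indexed by $\alpha$. Two switches for each feature form a
bank: turn on $1+s_\alpha$ of the switches for $\alpha$.

To build a switch, pick $j\in\supp\alpha$, and let $\alpha'$ be $\alpha$
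with its $j$th entry replaced by $0$. Let
$\Lambda'=\{F: j\notin F,\ F\cup\{j\}\in\Lambda\}$ be the link of $j$. Put
$t=m(u_{e-1}+1)^2$. Take $2t$ copies of a bank for $\Lambda'$, and add $j$
to each type. If $\alpha'=0$, take one extra row of type $\{j\}$. We will
fill in all blanks outside column $j$, and give each row a sign, so that
\begin{equation}\label{eq:signed}
\sum_{\mbox{\scriptsize rows }x}\mathrm{sign}(x)\,T_\xi(x)=
\begin{cases}1&\mbox{if }\xi=\alpha',\\ 0&\mbox{otherwise,}\end{cases}
\end{equation}
whenever $\xi$ is zero or a feature of $\Lambda'$. Here $T_0=1$. None of
these functions depends on column $j$.

Group the copies in $t$ pairs. Let $c_i$ and $c_i'$ be the values of
$T_{\Lambda'}$ on the two copies in pair $i$ when both are set to $s=0$.
Then $|c_i-c_i'|^2\le mu_{e-1}^2$. Choose $a_1,\ldots,a_t\in\{\pm1\}$ in
turn, so that $a_i(c_i-c_i')$ has nonpositive inner product with the sum
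of the earlier terms. This gives
$$
\Big|\sum_ia_i(c_i-c_i')\Big|\le u_{e-1}\sqrt{tm}\le t .
$$
Give the rows of the two copies in pair $i$ the signs $a_i$ and $-a_i$,
and give the extra row the sign $+$. Now (\ref{eq:signed}) holds for
$\xi=0$, and every other equation fails by at most $t+1\le2t$. Each of the
$2t$ copies can change the signed sum by an arbitrary vector with entries
in $\{-1,0,1\}$. So we can set the copies to make all the equations hold.

Finally we fill in column $j$. In the on position, put $\alpha_j$ in the
positive rows and $0$ in the negative rows. In the off position, do the
reverse. Features whose $j$th entry is not $\alpha_j$ take the same value
in both positions. Any other feature of $\Lambda$ arises from some $\xi$
as above by setting its $j$th entry to $\alpha_j$, and it changes by the
left side of (\ref{eq:signed}). Thus we have a switch for $\alpha$ with at
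most $2tu_{e-1}+1$ rows. Since $d$ is fixed, $u_d$ and the running time
are polynomial in $m$.
\end{proof}

\section{The Sampling Algorithm}

In this section we prove Theorem~\ref{thm:main}. By
Lemma~\ref{lem:center}, after changing $\theta$ and dividing $\beta$ by
$8$, we may assume that
\begin{equation}\label{eq:centered}
|b-N\mu|\le1 .
\end{equation}
We write $p$, $\mu$, $\Sigma$ for $p_\theta$, $\mu(\theta)$,
$\Sigma(\theta)$, and $p^N$ for the product measure on $\Omega^N$. Let $u$
be the number of rows in the bank of Lemma~\ref{lem:bank}. Put
$$
K=\lfloor N^{1/400}\rfloor,\qquad R=K^{20},\qquad \ell=K^{23},\qquad
k=\ell u,\qquad M=N-k .
$$
Taking $C$ large, we may assume that $m$, $1/\beta$, $1/\lambda$, $u$ and
$\log N$ are all at most $K$, and that $K$ exceeds any given absolute
constant. In particular $k\le K^{24}$ and $M\ge N/2$. All implied
constants below are absolute.

If $\eps\le N^{-m}$, there is time for dynamic programming. We count the
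tableaux with $j$ rows and each value of $T$, for $j=1,\ldots,N$, and then
choose the rows one by one. This takes time polynomial in $N$, $(N+1)^m$
and $|\Omega|$, and hence in $N/\eps$. So we assume from now on that
$1>\eps>N^{-m}\ge e^{-K^2}$. Our treatment of this case will also show
that the fiber is nonempty.

\subsection{Hiding the Bank}

Join $\ell$ copies of the bank for $\Delta$, and let $F_1,\ldots,F_k$ be
the resulting types. Let $\cS=\ZZ^m\cap[-\ell,\ell]^m$. For blank rows $z$
of these types and $s\in\cS$, we obtain a completion $Y(z,s)$ with
$$T(Y(z,s))=c(z)+s,\qquad\mbox{where } c(z)=T(Y(z,0)).$$

We now make $z$ and $s$ random. For a face $F$, define a distribution on
blank rows of type $F$ by
$$q_F(z)=\beta_F^{-1}\min_ap(z,a).$$
To sample it, restrict a draw from $p$ to $[n]\setminus F$, and keep the
result $z$ with probability $\min_ap(z,a)/\sum_ap(z,a)$. This ratio is
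computable from $\theta$, and each attempt succeeds with probability
$\beta_F\ge\beta$. Draw the rows $z_i$ independently from $q_{F_i}$.
Independently of them, draw $s\in\cS$ with probability $g_0(s)/\Gamma$,
where
$$
g_0(s)=R^{-m}e^{-|s|^2/2R^2},\qquad \Gamma=\sum_{s\in\cS}g_0(s)\le4^m .
$$
Let $Y=Y(z,s)$. For $J\subseteq[k]$, let $w_J$ be the density of the law
of $Y_J=(Y_i)_{i\in J}$ with respect to $p^J$. Write $y_i^-$ for the
restriction of a row $y_i$ to $[n]\setminus F_i$. Since $Y_i$ completes
$z_i$,
\begin{equation}\label{eq:spread}
w_J(y)=\Pr\big[Y_J=y\ \big|\ z_i=y_i^-\mbox{ for }i\in J\big]\cdot
\prod_{i\in J}\frac{q_{F_i}(y_i^-)}{p(y_i)}\ \le\ \beta^{-|J|}.
\end{equation}
This is a spread condition in the sense of \cite{FKNP}.

Let $\iota:[k]\to[N]$ be a uniformly random injection. If we place $Y$ in
the positions given by $\iota$ and fill the other positions with draws
from $p$, the resulting tableau has density
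$$
L(W)=\EE_\iota\, w_{[k]}\big(W_{\iota(1)},\ldots,W_{\iota(k)}\big)
$$
with respect to $p^N$. We must control $L$ on a fiber, which is a very
rare event under $p^N$. We therefore need an exceptional set which is
rarer still.

\begin{lem}\label{lem:hide}
There is a decomposition $L=1+L_1+\cdots+L_k$ with the following
properties.
\begin{enumerate}
\item[(a)] Let $\cG$ be the set of tableaux on which $|L_r|\le N^{-r/8}$
for every $r$. Then $p^N(\cG^c)\le2e^{-2\sqrt N}$. Moreover
$\EE L^2\le4$ under $p^N$.
\item[(b)] Given $W$, we can estimate $L_r(W)$ to within $\eta$ in time
polynomial in $N^r/\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
We use Hoeffding's decomposition \cite{Hoe}. For $I\subseteq[k]$, put
$h_I=\sum_{J\subseteq I}(-1)^{|I\setminus J|}w_J$, a function of the rows
indexed by $I$. Then $w_{[k]}=\sum_Ih_I$ and $h_\emptyset=1$. By
(\ref{eq:spread}), $|h_I|\le(2/\beta)^{|I|}$. Integrating out row $i$
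turns $w_{J\cup\{i\}}$ into $w_J$, so $h_I$ has mean zero in each of its
rows separately. Define
$$
H_I(W)=\EE_\iota\,h_I\big((W_{\iota(i)})_{i\in I}\big),\qquad
L_r=\sum_{|I|=r}H_I .
$$

Let $t=\lceil\sqrt N\rceil$ and $|I|=r\ge1$. Expand $H_I^{2t}$ as an
average over $2t$ independent injections $I\to[N]$. A term has expectation
zero under $p^N$ if some position is used exactly once. Otherwise at most
$tr$ distinct positions occur, so at least $tr$ of the $2tr$ choices
repeat an earlier position. Given the past, each choice is uniform on at
least $N/2$ positions, so it is a repeat with probability at most $4tr/N$.
A union bound over the set of repeating choices gives
$$
\EE H_I^{2t}\le(2/\beta)^{2tr}\,2^{2tr}\,(4tr/N)^{tr}.
$$
There are at most $k^r$ sets $I$, and $r\le k$. By the triangle inequality
in $L^{2t}(p^N)$,
$$
\|L_r\|_{2t}\le\Big(8\beta^{-1}k^{3/2}\sqrt{t/N}\Big)^r
\le\big(12K^{37}N^{-1/4}\big)^r\le\big(N^{-1/8}/e\big)^r .
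$$
By Markov's inequality, $|L_r|>N^{-r/8}$ has probability at most
$e^{-2tr}$. Summing over $r$ bounds $p^N(\cG^c)$. Also
$\|L\|_2\le1+\sum_r\|L_r\|_{2t}\le2$. This proves (a).

For (b), note that $L_r(W)$ is a linear combination of at most $(2kN)^r$
values $w_J(y)$ with $|J|\le r$, with coefficients in $[-1,1]$. We
estimate each value from (\ref{eq:spread}). The conditional probability is
estimated by generating $Y$ many times with the blank rows indexed by $J$
prescribed. Each remaining factor is $\beta_{F_i}^{-1}\le K$ times a ratio
in $[0,1]$ which is computable from $\theta$. Finally, $\beta_{F_i}$ is
the success probability of the sampler for $q_{F_i}$, so it too can be
estimated.
\end{proof}

\subsection{Steering the Remaining Rows}

Using draws from $p$, fix a rational vector $\hat\mu$ and a rational
symmetric matrix $\hat\Sigma$ with $|\hat\mu-\mu|\le N^{-2}$ and
$\|\hat\Sigma-\Sigma\|\le N^{-2}$. For $0\le j\le M$, put
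$$
\sigma_j^2=j+R^2,\qquad V_j=j\hat\Sigma+R^2I,\qquad
g_j(s)=(\det V_j)^{-1/2}\exp\big(-\tfrac12s^\top V_j^{-1}s\big).
$$
This agrees with the earlier definition of $g_0$. By Lemma~\ref{lem:cov},
\begin{equation}\label{eq:V}
\frac{\sigma_j^2}{2K}\,I\preceq V_j\preceq K\sigma_j^2\,I .
\end{equation}
We have $g_j\le1$, since $V_j\succeq I$. The number $g_*=g_M(0)$ satisfies
$g_*\ge N^{-m}\ge e^{-K^2}$. For $j\ge1$, define
$$
\rho_j(s,x)=\frac{g_{j-1}(s-T(x)+\hat\mu)}{g_j(s)},\qquad
\zeta_j(s)=\sum_xp(x)\rho_j(s,x).
$$

\begin{lem}\label{lem:step}
If $|s|\le K^3\sigma_j$, then $\frac12\le\rho_j(s,x)\le2$ for every row
$x$, and $\zeta_j(s)=1+O(K^{15}\sigma_j^{-3})$.
\end{lem}

\begin{proof}
Drop the index $j$. Put $y=T(x)-\hat\mu$, $v=V^{-1}s$ and
$B=V^{-1}\hat\Sigma$. Then $|y|\le K$ and $\sigma\ge K^{20}$. By
(\ref{eq:V}),
$$
\|V^{-1}\|\le2K\sigma^{-2},\qquad \|B\|\le2K^2\sigma^{-2},\qquad
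|v|\le2K^4\sigma^{-1}.
$$
Since $V_{j-1}=V(I-B)$,
$$
\log\rho=-\tfrac12\log\det(I-B)+\tfrac12s^\top V^{-1}s
-\tfrac12(s-y)^\top(I-B)^{-1}V^{-1}(s-y).
$$
Use $(I-B)^{-1}=I+B+O(\|B\|^2)$ and
$\log\det(I-B)=-\tr B+O(m\|B\|^2)$. This gives
$$
\log\rho=v\cdot y+Q+O(K^7\sigma^{-3}),\qquad
Q=\tfrac12\big(\tr B-y^\top V^{-1}y-v^\top\hat\Sigma v\big).
$$
The error term consists of $y^\top Bv=O(K^7\sigma^{-3})$ and terms of size
$O(K^{11}\sigma^{-4})$. Now $v\cdot y=O(K^5\sigma^{-1})$ and
$Q=O(K^9\sigma^{-2})$. This proves the bounds on $\rho$, and
exponentiating gives
$$
\rho=1+v\cdot y+\tfrac12\tr\big((vv^\top-V^{-1})(yy^\top-\hat\Sigma)\big)
+O(K^{15}\sigma^{-3}).
$$
Under $p$, both $\EE y$ and $\EE yy^\top-\hat\Sigma$ have norm
$O(N^{-2})$. So the two middle terms have expectation $O(N^{-2})$, which
is $O(\sigma^{-3})$ because $\sigma^2\le2N$.
\end{proof}

Fix blank rows $z$. A tableau $X=(x_M,\ldots,x_1)$ determines vectors
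$$
s_M=b-c(z)-M\hat\mu,\qquad s_{j-1}=s_j-T(x_j)+\hat\mu .
$$
Thus $s_0=b-c(z)-T(X)$ is the error which the bank has to absorb. Call $X$
{\bf tame} if $|s_j|\le K^3\sigma_j$ for all $0\le j\le M$. In that case
$|s_0|\le\ell$, so $s_0\in\cS$. By (\ref{eq:centered}) we have
$|s_M|\le2+|k\hat\mu-c(z)|\le K^{25}$. Hence $|s_M|\le K^3\sigma_M$, and
(\ref{eq:V}) gives
\begin{equation}\label{eq:start}
g_*/2\le g_M(s_M)\le g_* .
\end{equation}

The {\bf steered walk} chooses $x_M,\ldots,x_1$ in turn, taking $x_j=x$
with probability $p(x)\rho_j(s_j,x)/\zeta_j(s_j)$. It aborts as soon as
some $|s_j|$ exceeds $K^3\sigma_j$. Since
$\sum_{j\ge1}\sigma_j^{-3}\le2/R$, Lemma~\ref{lem:step} shows that the
product of the numbers $\zeta_j(s_j)$ used up to any time is
$1+O(K^{-5})$. In particular it lies in $[\frac12,2]$. The factors
$\rho_j$ telescope, so the walk produces a given tame $X$ with probability
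\begin{equation}\label{eq:walk}
\frac{p^M(X)\,g_0(s_0)}{g_M(s_M)\prod_{j=1}^M\zeta_j(s_j)} .
\end{equation}

\begin{lem}\label{lem:tame}
For every $z$, the steered walk aborts with probability at most $1/2$, and
$$\sum_{X\mbox{\scriptsize\ not tame}}p^M(X)\,g_0(s_0)\le e^{-K^4}.$$
\end{lem}

\begin{proof}
If $|s_j|>K^3\sigma_j$, then $g_j(s_j)\le e^{-K^5/2}$ by (\ref{eq:V}).
Telescoping up to index $j$ and using (\ref{eq:start}), we see that the
walk aborts at $j$ with probability at most $4e^{-K^5/2}/g_*$. Summing
over $j$ proves the first claim.

For the second, the tableaux with $|s_0|>K^3R/2$ contribute at most
$e^{-K^6/8}$. Any other tableau which is not tame has
$|s_j-s_0|>K^3\sqrt j/2$ for some $j\ge1$. Then some coordinate of
$\sum_{i\le j}(T(x_i)-\mu)$ exceeds $K^{5/2}\sqrt j/4$ in absolute value.
By Hoeffding's inequality and a union bound, this has probability at most
$2mNe^{-K^5/8}$ under $p^M$. Since $g_0\le1$, the claim follows.
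\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Put $\eta=\eps/1000$, and let $r_0$ be the least integer with
$N^{-r_0/8}\le\eta$. Then $N^{r_0}\le N\eta^{-8}$. Let
$$
\tilde L=1+\sum_{r\le\min(r_0,k)}L_r,\qquad
\phi=\frac1{\max(1,2\tilde L)} .
$$
One {\bf trial} consists of the following steps. We first analyze it as if
all the probabilities could be computed exactly.

\begin{enumerate}
\item Draw the blank rows $z_i$ from $q_{F_i}$, and compute $c(z)$.
\item Run the steered walk to obtain $X$. The trial fails if the walk
aborts.
\item Continue with probability
$g_M(s_M)\prod_j\zeta_j(s_j)/(2g_*)$. This number lies in $[\frac18,1]$.
\item Choose a uniformly random injection $\iota:[k]\to[N]$. Form a
tableau $W$ by putting $Y(z,s_0)$ in the positions given by $\iota$, and
$X$ in the other positions in order.
\item Output $W$ with probability $\phi(W)$.
\end{enumerate}

We have $T(W)=c(z)+s_0+T(X)=b$, so $W$ lies in $\cF=\cF(N,b)$. Let
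$\pi(W)$ be the probability that Step 4 is reached and produces $W$. By
Lemma~\ref{lem:tame}, the total mass of $\pi$ is between $1/16$ and $1$.
In particular $\cF$ is nonempty.

By (\ref{eq:walk}), given $z$, a tame $X$ survives Step 3 with probability
$p^M(X)g_0(s_0)/(2g_*)$. Let $\bar\pi\ge\pi$ be the measure obtained by
giving this same weight to every $X$ with $s_0\in\cS$, tame or not. By
Lemma~\ref{lem:tame},
$$\|\bar\pi-\pi\|_1\le e^{-K^4}/g_*\le e^{-K^3}.$$

We can compute $\bar\pi$ exactly. For $W\in\cF$, write $W_\iota$ for the
rows in the positions given by $\iota$, and $W^\iota$ for the others. If
$Y(z,s)=W_\iota$, then $s=b-c(z)-T(W^\iota)$, which is the vector $s_0$
belonging to $X=W^\iota$. Therefore
\begin{align*}
\bar\pi(W)&=\frac1{2g_*}\,\EE_\iota\Big[p^M(W^\iota)\sum_{s\in\cS}g_0(s)
\Pr_z\big[Y(z,s)=W_\iota\big]\Big]\\
&=\frac\Gamma{2g_*}\,\EE_\iota\big[p^M(W^\iota)\,p^k(W_\iota)\,
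w_{[k]}(W_\iota)\big]\ =\ \kappa\,p^N(W)L(W),
\end{align*}
where $\kappa=\Gamma/(2g_*)\le e^{2K^2}$.

Let $\nu$ be the restriction of $(\kappa/2)p^N$ to $\cF$. It is a multiple
of the uniform distribution, because $p^N$ is constant on $\cF$. We
compare it with $\phi\pi$, the law of the output of a trial. By
Lemma~\ref{lem:hide}(a) and the Cauchy--Schwarz inequality, both
$\bar\pi(\cG^c)$ and $\nu(\cG^c)$ are at most
$3\kappa e^{-\sqrt N}\le e^{-K^3}$. On $\cG$, both $L$ and $\tilde L$ lie
in $[\frac12,\frac32]$, and $|L-\tilde L|\le N^{-r_0/8}\le\eta$. So on
$\cG$ we have $\phi\ge\frac13$ and $\phi\bar\pi=(L/\tilde L)\nu$, whence
$|\phi\bar\pi-\nu|\le2\eta\nu$. Also $\nu(\cG)\le\bar\pi(\cG)\le2$.
Altogether,
\begin{equation}\label{eq:final}
\|\phi\pi-\nu\|_1\le4\eta+3e^{-K^3}\le5\eta,\qquad
\|\phi\pi\|_1\ge\tfrac13\big(\tfrac1{16}-e^{-K^3}\big)\ge\tfrac1{50}.
\end{equation}
Thus a trial succeeds with probability at least $1/50$. Given success, its
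output is within total variation distance $250\eta=\eps/4$ of uniform. We
run $\lceil50\log(4/\eps)\rceil$ trials and return the first output. The
error of this ideal algorithm is at most $\eps/2$.

It remains to implement the random choices. Step 1 and each move of the
walk are rejection sampling from $p$. The acceptance probabilities are
explicit, and an attempt succeeds with probability at least $\beta$ and
$1/4$ respectively. The probability in Step 3 involves the $M$ numbers
$\zeta_j(s_j)$. Each is the mean under $p$ of an explicit function with
values in $[\frac12,2]$, and so can be estimated. The probability in Step
5 is a Lipschitz function of $\tilde L(W)$. We estimate it by
Lemma~\ref{lem:hide}(b), recalling that $N^{r_0}\le N\eta^{-8}$.

Hence each random choice can be simulated with error $\eta'$ in time
polynomial in $N/(\eps\eta')$ and the bit size of $\theta$. There are
polynomially many choices. Take $\eta'$ to be a small inverse polynomial
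in $N/\eps$, and stop any run which exceeds its time bound. The actual and
ideal algorithms can then be coupled to disagree with probability at most
$\eps/2$. This includes the chance that Lemma~\ref{lem:center} or the
estimates $\hat\mu$ and $\hat\Sigma$ fail. The proof of
Theorem~\ref{thm:main} is complete. \qed

\medskip

We record a by-product, whose proof does not need $\theta$ to be rational.
Taking $\eps=1/2$ in (\ref{eq:final}) gives $\|\nu\|_1\ge1/100$. Therefore,
under (\ref{eq:centered}),
\begin{equation}\label{eq:mass}
p^N(\cF(N,b))\ge\frac1{50\kappa}\ge e^{-3K^2}.
\end{equation}

\section{Applications and Limitations}

In this section we apply Theorem~\ref{thm:main} to graphs and to
orthogonal arrays, and then examine its hypotheses.

\subsection{Graphs and Orthogonal Arrays}

\begin{proof}[Proof of Corollary~\ref{cor:graphs}]
If $\theta$ has width at most $w$, each variable takes each value with
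conditional probability at least $e^{-2w}/2$ given all the others. So
$p_\theta$ is $\beta$-flexible with $\beta=e^{-4w}/4$.

For each $\theta\in\Theta$, we can sample $p_\theta$ to any accuracy in
polynomial time. In case (a) this is dynamic programming on a tree
decomposition. In case (b) the influence of $x_j$ on $x_i$ is at most
$\tanh|J_{ij}|\le|J_{ij}|$, so the Glauber dynamics mixes rapidly by path
coupling \cite{BD}. In case (c) we encode the fields $h_i$ by edges to one
new vertex. We then use the polynomial time sampler for ferromagnetic
Ising models due to Randall and Wilson \cite{RW}, which builds on Jerrum
and Sinclair \cite{JS}.

In each case $\Theta$ is a polytope, defined by polynomially many linear
inequalities once we add variables for the absolute values. Projection
onto it is a convex quadratic program, and so takes polynomial time
\cite{KTK}. For $C$ large, Lemma~\ref{lem:fit} with $\tau=b/N$ finds a
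parameter in $\Theta$ which satisfies the hypotheses of
Theorem~\ref{thm:main}.
\end{proof}

An {\bf orthogonal array} of strength $d$ on $q$ symbols is an $N\times n$
array in which any $d$ columns contain each $d$-tuple of symbols equally
often. Repeated rows are allowed.

\begin{cor}
For each $d$ there is a constant $C$ such that, if $n\ge d$ and
$N\ge(nq)^C$ is divisible by $q^d$, then a uniformly random orthogonal
array with these parameters can be sampled with error $\eps$ in time
polynomial in $N/\eps$.
\end{cor}

\begin{proof}
Let $\Delta$ consist of all sets of at most $d$ variables, and take
$\theta=0$, $\beta=q^{-d}$ and $b=N\mu(0)$.
\end{proof}

For fixed strength, this is a sampling counterpart to the existence and
counting theorems of Kuperberg, Lovett and Peled \cite{KLP}.

\subsection{The Role of the Hypotheses}

First we show that a sampler for fibers yields a sampler for the fitted
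distribution. Together with Theorem~\ref{thm:main}, this says that for
flexible distributions and large enough polynomial sample size, the exact
test is no harder and no easier to simulate than the model itself. The
entropy argument is due to Csisz\'ar \cite{Cs}.

\begin{prop}
Suppose that $\mu(\theta)=b/N$, that $p_\theta$ is $\beta$-flexible, and
that $N\ge(2m/\beta)^C$. For every positive integer $t$, the first row of
a uniform element of $\cF(tN,tb)$ is within total variation distance
$(tN)^{-1/3}$ of $p_\theta$.
\end{prop}

\begin{proof}
Replacing $(N,b)$ by $(tN,tb)$, we may take $t=1$. Let $U$ be uniform on
the fiber. All its rows have the same law $U_1$. Subadditivity of entropy
and (\ref{eq:mass}) give the following bound on relative entropy:
$$
N\,D(U_1\,\|\,p_\theta)\le D(U\,\|\,p_\theta^N)
=-\log p_\theta^N(\cF(N,b))\le3N^{1/200}.
$$
The claim follows from Pinsker's inequality.
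\end{proof}

Next we show that the lower bound on $N$ cannot be replaced by $N\ge n/2$
unless $\mathrm{RP}=\mathrm{NP}$, even when $p_\theta$ is uniform.

\begin{prop}
For binary graph models with $N\ge n/2$ and $b=N\mu(0)$, it is NP-hard to
decide whether $\cF(N,b)$ is nonempty.
\end{prop}

\begin{proof}
Let $H$ be a graph with $h\ge4$ vertices, and let $N$ be the least power
of two with $N\ge h$. Form $G$ by joining every vertex of $H$ to every
vertex of a clique of size $N-4$. Then $n\le2N$. Write the entries of a
tableau as $\pm1$. It lies in the fiber exactly when its columns are
orthogonal to the all-ones vector and the columns of adjacent vertices are
orthogonal to each other.

If $H$ is 3-colorable, such columns can be taken from a normalized
Hadamard matrix of order $N$. Conversely, for any tableau in the fiber,
the columns of $H$ lie in a three-dimensional space. Such a space contains
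at most four pairs $\pm v$ of sign vectors, and no four of these vectors
are mutually orthogonal. The orthogonality graph on these pairs is
therefore 3-colorable, and $H$ maps homomorphically to it. So the fiber is
nonempty if and only if $H$ is 3-colorable.
\end{proof}

The graphs in this proof are dense, which leaves room for a much better
bound in the sparse case.

\begin{prob}
For graphs of bounded degree, does Corollary~\ref{cor:graphs} hold with a
sample size polylogarithmic in $n$?
\end{prob}

\section{Moves of Polynomial Degree}

In this section we bound the degree of the moves needed to connect a fiber
away from the boundary. Fibers with positive or interior marginals were
studied from the point of view of primary decomposition in \cite{KRS}. We
now identify tableaux which differ by a reordering of the rows. A
{\bf move of degree at most $D$} replaces at most $D$ rows without
changing $T$.

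Let $P$ be the convex hull of $T(\Omega)$. A point $\tau$ is
{\bf $\delta$-deep} if $\tau+[-\delta,\delta]^m\subseteq P$. The following
theorem holds for every hierarchical model, with no bound on $d$.

\begin{thm}\label{thm:moves}
If $b/N$ is $\delta$-deep, then any two elements of $\cF(N,b)$ are
connected by at most $N$ moves of degree at most $5(m+1)^3/\delta$.
\end{thm}

We first show that deep lattice points have nonempty fibers.

\begin{lem}\label{lem:holes}
If $t\in\ZZ^m$, the point $t/M$ is $\delta$-deep, and
$M\ge2(m+1)^3/\delta$, then $\cF(M,t)$ is nonempty.
\end{lem}

\begin{proof}
Let $\tilde T=(1,T)$, and let $\mathcal A$ consist of $0$ and the
features. By inclusion--exclusion, each unit vector of $\ZZ^{m+1}$ is a
combination of the vectors $\tilde T(\alpha)$, $\alpha\in\mathcal A$, with
coefficients in $\{-1,0,1\}$. Let $B$ be the tableau containing each
$\alpha\in\mathcal A$ exactly $(m+1)^2$ times. It has $M_0=(m+1)^3$ rows.

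The point $(t-T(B))/(M-M_0)$ differs from $t/M$ by at most
$M_0/(M-M_0)\le\delta$ in each coordinate, so it lies in $P$. By
Carath\'eodory's theorem,
$$(M,t)-\tilde T(B)=\sum_xa_x\tilde T(x),$$
where the $a_x$ are nonnegative and at most $m+1$ of them are nonzero. The
vector $\sum_x(a_x-\lfloor a_x\rfloor)\tilde T(x)$ is integral, with
entries in $[0,m+1]$. It therefore equals
$\sum_{\alpha\in\mathcal A}n_\alpha\tilde T(\alpha)$ for integers
$|n_\alpha|\le(m+1)^2$. Take $\lfloor a_x\rfloor$ copies of each row $x$,
together with $(m+1)^2+n_\alpha$ copies of each $\alpha\in\mathcal A$.
\end{proof}

The other ingredient is the Steinitz lemma \cite{GS}, used here as it is
in integer programming \cite{EW}. It states that vectors in $\RR^m$ which
have sum zero and norm at most one, in any norm, can be ordered so that
all partial sums have norm at most $m$.

\begin{proof}[Proof of Theorem~\ref{thm:moves}]
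All distances in this proof are in the maximum norm. Put
$D=\lceil4(m+1)^3/\delta\rceil+1$, which is at most $5(m+1)^3/\delta$. Let
$X,X'\in\cF(N,b)$. By the Steinitz lemma, we can order $X'$ so that, for
every $j$, the value of $T$ on its last $j$ rows is within $m$ of $jb/N$.

Suppose that $X$ already agrees with $X'$ except in the last $j$ rows. If
$j\le D$, one move finishes the job. Otherwise apply the Steinitz lemma to
the last $j$ rows of $X$, centered at their mean. We find $D$ of them on
which $T$ is within $2m$ of $Db/N$. Let $x'$ be the next row of $X'$, and
let $t$ be the value of $T$ on these $D$ rows minus $T(x')$. Then
$t/(D-1)$ is within $(2m+1)/(D-1)\le\delta/2$ of $b/N$, so it is
$(\delta/2)$-deep. By Lemma~\ref{lem:holes}, we can replace the $D$ rows
by $x'$ and $D-1$ other rows without changing $T$. This move decreases $j$
by one.
\end{proof}

\begin{cor}
Under the hypotheses of Theorem~\ref{thm:main}, with $C$ large, the fiber
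$\cF(N,b)$ is connected by moves of degree polynomial in $m/\beta$.
\end{cor}

\begin{proof}
For a unit vector $v$, the variable $v\cdot(T-\mu(\theta))$ has mean zero,
variance at least $\lambda$, and minimum at least $-\sqrt m$. Its maximum
is therefore at least $\lambda/\sqrt m$. So $P$ contains the Euclidean
ball of this radius about $\mu(\theta)$. Hence $\mu(\theta)$ is
$(\lambda/m)$-deep, and $b/N$ is $(\lambda/2m)$-deep.
\end{proof}

Thus moves of superpolynomial degree can only be forced by marginals very
close to the boundary of $P$. On the other hand, moves of bounded degree
are not enough, even for typical data.

\begin{prop}
Let $X$ consist of $N\le n^{O(1)}$ independent uniform rows of
$\{0,1\}^n$. With probability tending to one, no move for $K_n$ of degree
at most $\frac12\log_2n$ changes the table of $X$.
\end{prop}

\begin{proof}
Let $D=\min(N,\lfloor\frac12\log_2n\rfloor)$. Except with probability at
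most $N^DDe^{-\sqrt n}$, every $D\times n$ submatrix of $X$ has all $D$
unit vectors among its columns. The marginals for $K_n$ give the inner
products of all pairs of columns. So any binary $D\times n$ matrix with
the same marginals as such a submatrix has distinct unit vectors in the
same $D$ columns. After reordering its rows, the two matrices agree in
these columns. The inner products with these columns then determine all
the other entries.
\end{proof}

Our sampler does not bound the mixing time of any walk on the fiber, and
this remains a natural question.

\begin{prob}
Consider the chain which picks $D$ rows at random and resamples them
uniformly given their marginals. Under the hypotheses of
Theorem~\ref{thm:main}, does it mix in time polynomial in $N$ for some $D$
polynomial in $m/\beta$?
\end{prob}

\end{document}
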